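\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bl}{\boldsymbol{\ell}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Least Favorable Copulas and Sharp Finite-Sample Bounds]{Goodness-of-Fit Testing for Copulas: Least Favorable Distributions and Sharp Finite-Sample Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a random sample from a $d$-variate distribution function, the law of the Kolmogorov--Smirnov statistic depends on the copula. We study its worst case over all distributions. For $d=2$ we prove that the countermonotone copula is least favorable for every sample size and every continuous one-sided boundary, and we compute the resulting distributions exactly. For every $d$ we prove a multivariate Dvoretzky--Kiefer--Wolfowitz--Massart inequality, and we show that the largest one-sided tail probability, over all sample sizes and distributions, is asymptotic to $\kappa_d\lambda^{2d-2}e^{-2\lambda^2}$. The constant $\kappa_d$ is given by a variational formula and equals $4^{d-1}/(d-1)!$ if and only if $d\le4$. For the rank-based bivariate empirical copula, the two-sided worst case is asymptotic to $32\lambda^2e^{-2\lambda^2}$. These results give critical values that are valid in finite samples for every family of copulas, with unknown margins and no smoothness assumptions.
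\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a distribution function (df) on $\mathbb{R}^d$, $d\ge2$, with margins $F_1,\ldots,F_d$. By Sklar's theorem, $F(\bx)=C(F_1(x_1),\ldots,F_d(x_d))$ for some copula $C$. Write $F_n$ for the empirical df of $n$ independent observations from $F$, and put
\[
D_n^+=\sup_{\bx}(F_n-F)(\bx),\qquad D_n^-=\sup_{\bx}(F-F_n)(\bx),\qquad D_n=\max(D_n^+,D_n^-).
\]
On the real line these statistics are distribution-free for continuous $F$. One table for each $n$ then serves all testing problems, and
\begin{equation}\label{massart}
P(\sqrt n\,D_n^\pm>\lambda)\le e^{-2\lambda^2}
\end{equation}
for all $n$ and $F$; see \cite{DKW}, \cite{Massart} and, for small $\lambda$, \cite{Reeve}. For $d\ge2$ their laws depend on the copula \citep{Simpson}.

This dependence is the basic obstacle in goodness-of-fit (GOF) testing for copulas. Critical values are usually simulated afresh for each null hypothesis; see the surveys of \cite{GRB} and \cite{Fermanian}. \cite{CEL} obtain universal tables by transforming an empirical process, in the manner of \cite{Khmaladze}, so that its limit is a standard Wiener process. Their transformation loses no local power. Its guarantee is asymptotic, however, and requires smooth parametric models for both the copula and the margins.

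A universal table that needs no model and no limit must come from the worst case,
\[
p_{n,d}^\pm(x)=\sup_F P_F(D_n^\pm>x).
\]
The study of this quantity goes back to \cite{KW}. \cite{Kiefer} showed that any exponent smaller than the one in \eqref{massart} can be reached. \cite{AB} proved that the worst-case tail of the Gaussian limit has order $\lambda^{2d-2}e^{-2\lambda^2}$. For $d=2$ they used Slepian's inequality to identify the least favorable distribution for the one-sided limit; see \cite{ABL} for the related tests and bands. \cite{Talagrand} obtained finite-sample bounds with the exponent $2\lambda^2$, polynomial prefactors and unspecified constants. Tail asymptotics for a fixed, sufficiently regular $F$ are found in \cite{HS}, \cite{CL} and \cite{BK}. (The prefactor $2d$ asserted for large $n$ by \cite{Naaman} is incompatible with these asymptotics.) As far as we know, no finite-sample extremal theorem has been available for $d\ge2$, and the best constant in a multivariate version of \eqref{massart} has not been found.

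In this paper we address both questions. Our first main result determines $p_{n,2}^\pm$ exactly, for every $n$. The countermonotone copula is least favorable, and it remains so for an arbitrary continuous one-sided boundary. In higher dimensions we find a copula that is exactly least favorable on the region $\{F\ge1-1/d\}$.

Our second main result covers the whole space in every dimension. We prove that
\[
p_{n,d}^\pm(\lambda/\sqrt n)\le\frac{(2\lambda+c\sqrt d)^{2d-2}}{(d-1)!}\,e^{-2\lambda^2}
\]
with an absolute constant $c$, and we find the exact asymptotics of the supremum of the left-hand side over $n$. The leading coefficient in this bound is optimal precisely when $d\le4$. We also obtain the sharp counterpart of \eqref{massart} for the rank-based bivariate empirical copula.

The exact results are one-sided. The two-sided bounds that follow from them are sharp to first order in the tail. We do not compute $c$, and for $d\ge5$ the optimal constant is characterized but not evaluated. Tests based on a worst case are in general conservative, so they do not replace the local optimality theory of \cite{CEL}.

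The paper is organized as follows. Section 2 gives a comparison principle for empirical counts. Section 3 contains the exact results, and Section 4 the bounds and sharp constants in all dimensions. Section 5 applies them to GOF testing with unknown margins. The proofs are in Section 6.

\section{Comparing two families of events}

For an event $E$, let $N(E)$ be the number of $n$ i.i.d.\ observations that fall in $E$. Let $(E_i)_{i\in I}$ and $(E_i')_{i\in I}$ be families of events in two probability spaces. We say that the first is \emph{dominated} by the second if, for every finite nonempty $J\subset I$,
\[
P\Big(\bigcap_{i\in J}E_i\Big)\ge P'\Big(\bigcap_{i\in J}E_i'\Big),\qquad
P\Big(\bigcup_{i\in J}E_i\Big)\le P'\Big(\bigcup_{i\in J}E_i'\Big).
\]
In particular $P(E_i)=P'(E_i')$. Domination is preserved when all events are replaced by their complements.

\begin{thm}\label{comp}
Let $I$ be countable and let $(E_i)$ be dominated by $(E_i')$. Then, for all $n$ and all real $b_i$,
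\[
P\big(N(E_i)>b_i\text{ for some }i\big)\le P'\big(N(E_i')>b_i\text{ for some }i\big).
\]
The same holds with ``$<b_i$'' on both sides.
\end{thm}

This is an instance of the classical fact that orthant orders are preserved under convolution; see \cite{MS}. It will play the role of Slepian's inequality. To apply it we need suitable coordinates for orthants.

Throughout, $m=d-1$, and $|\bt|$ denotes the sum of the coordinates of $\bt$. Let $\bU$ have df $C$, and put $E(\bu)=\{\bU\not\le\bu\}$. Fix $\bb\in[0,1]^d$, with $\bb=(1,\ldots,1)$ unless stated otherwise. For $\bu\le\bb$ define
\[
g=1-C(\bb),\qquad t_j(\bu)=P(\bU\le\bb,\ U_i\le u_i\text{ for }i<j,\ U_j>u_j),
\]
so that $P(E(\bu))=g+|\bt(\bu)|$.

\begin{thm}\label{coord}
For every copula $C$ and every finite nonempty set $J$ of points $\bu\le\bb$,
\begin{align*}
P\Big(\bigcap_{\bu\in J}E(\bu)\Big)&\ge g+\sum_{j=1}^d\min_{\bu\in J}t_j(\bu),&
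P\Big(\bigcup_{\bu\in J}E(\bu)\Big)&\le g+\sum_{j=1}^d\max_{\bu\in J}t_j(\bu).
\end{align*}
\end{thm}

\begin{rem}
For $d=2$ these coordinates give essentially the map that \cite{AB} used to compare covariances. For $g=0$, the right-hand sides are the measures of intersections and unions of sets formed from initial pieces of $d$ disjoint unit segments. Those segments have total mass $d$, so they do not fit in a probability space. This lack of room is the main difficulty when $d\ge3$.
\end{rem}

\section{The worst case: exact results}

Let $\Theta$ be uniform on the circle $\mathbb{R}/\mathbb{Z}$. The \emph{circular copula} $C^\circ$ is the df of
\[
U_j=1-2\dist(\Theta,j/d),\qquad j=1,\ldots,d.
\]
The event $\{U_j>1-t\}$ is the arc of length $t$ centered at $j/d$. For $d=2$ we have $U_1+U_2=1$, so $C^\circ$ is the countermonotone copula.

\begin{thm}\label{exact}
Let $q=0$ if $d=2$, and let $q=1-1/d$ if $d\ge3$. For every $n$ and every continuous $b:[0,1]\to\mathbb{R}$, the probability
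\[
P_F\big(F_n(\bx)>b(F(\bx))\text{ for some }\bx\text{ with }F(\bx)\ge q\big)
\]
is maximized over all $d$-variate dfs by $F=C^\circ$. The same holds with ``$<b(F(\bx))$''.
\end{thm}

In the plane the extremal laws can be computed. Let $z$ be a formal variable and let $[z^n]$ extract the coefficient of $z^n$. Put $w(y)=0$ for $y<0$, and
\[
w(y)=\sum_{0\le k\le y}\frac{(-z)^k(y-k)^k}{k!},\qquad y\ge0.
\]

\begin{thm}\label{formula}
For every $n\ge1$ and $x>1$,
\begin{align*}
p_{n,2}^+(x/n)&=1-\frac{n!}{n^n}[z^n]\;w(x)\exp\Big(\frac{xz\,w(x-1)}{w(x)}\Big),\\
p_{n,2}^-(x/n)&=1-\frac{n!}{n^n}[z^n]\sum_{k=0}^n\frac{z^k}{w(x)^{k+1}}\int_{[0,1]^k}w(x-|\mathbf{y}|)\prod_{i=1}^kw(x-1+y_i)\,\dd\mathbf{y},
\end{align*}
where the term $k=0$ equals $1$.
\end{thm}

\begin{rem}
For example, $p_{3,2}^+(2/3)=7/27$ and $p_{3,2}^-(2/3)=4/27$. Theorem \ref{formula} gives the narrowest one-sided confidence bands of constant width that are valid for all bivariate dfs. Theorem \ref{exact} also covers weighted and likelihood-ratio bands. Under the countermonotone copula $D_n$ is Kuiper's statistic, so the classical Kuiper tables give valid one-sided critical values for every bivariate $F$ and every $n$.
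\end{rem}

\section{The worst case: all dimensions}

We begin with a fully explicit bound, which is most useful when $d$ is large.

\begin{thm}\label{mean}
For all $n$, $d\ge2$ and $F$, we have $\EE D_n^\pm\le\sqrt{2d/n}+d/n$. Consequently,
\[
p_{n,d}^\pm\Big(\frac{\sqrt{2d}+\lambda}{\sqrt n}+\frac dn\Big)\le e^{-2\lambda^2},\qquad\lambda>0.
\]
\end{thm}

The next theorem is the multivariate form of \eqref{massart}, to which it reduces on setting $d=1$.

\begin{thm}\label{dkw}
There is an absolute constant $c$ such that, for all $n\ge1$, $d\ge2$ and $\lambda>0$,
\[
p_{n,d}^\pm(\lambda/\sqrt n)\le\frac{(2\lambda+c\sqrt d)^{2d-2}}{(d-1)!}\,e^{-2\lambda^2}.
\]
\end{thm}

To describe the best leading coefficient, recall that a copula is Lipschitz, so its partial derivatives $C^{(j)}$ exist almost everywhere. For $\eta>0$ let
\[
\gamma_d(\eta)=\sup_C\frac1{2\eta}\int_{\{|C-1/2|\le\eta\}}\prod_{j=1}^dC^{(j)}(\bu)\,\dd\bu,
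\]
where the supremum is over all $d$-variate copulas.

\begin{thm}\label{sharp}
For every $d\ge2$ the limit $\kappa_d=8^{d-1}\lim_{\eta\downarrow0}\gamma_d(\eta)$ exists, and as $\lambda\to\infty$,
\begin{align*}
\sup_{n,F}P_F(\sqrt n\,D_n^\pm>\lambda)&\sim\kappa_d\lambda^{2d-2}e^{-2\lambda^2},\\
\sup_{n,F}P_F(\sqrt n\,D_n>\lambda)&\sim2\kappa_d\lambda^{2d-2}e^{-2\lambda^2}.
\end{align*}
Moreover $\kappa_2=4$, $\kappa_3=8$ and $\kappa_4=32/3$, while for $d\ge5$,
\[
\frac{(4\log2)^{d-1}}{(d-1)!}\le\kappa_d<\frac{4^{d-1}}{(d-1)!}.
\]
\end{thm}

\begin{rem}
The product of partial derivatives near $\{C=1/2\}$ is familiar from the asymptotics for a fixed smooth df \citep{CL}. In Theorem \ref{sharp}, $F$ may be singular, and both $F$ and $n$ may depend on $\lambda$. The threshold $d=4$ has a simple source: at most four events of probability $1/4$ can be disjoint.
\end{rem}

\begin{rem}
Applying the map $\bx\mapsto(\bx,-\bx)$, we see that the upper bounds of this section hold for the supremum over all hyperrectangles in $\mathbb{R}^k$, with $d=2k$.
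\end{rem}

\section{Goodness-of-fit testing: unknown margins}

Let $\mathcal{C}$ be any nonempty family of $d$-variate copulas. The null hypothesis is that $F$ has a copula in $\mathcal{C}$. Consider the minimum distance statistic
\[
T_n=\inf_{C'\in\mathcal{C}}\ \inf_{G_1,\ldots,G_d}\ \sup_{\bx}\big|F_n(\bx)-C'(G_1(x_1),\ldots,G_d(x_d))\big|,
\]
where the $G_j$ range over all univariate dfs. It is invariant under increasing homeomorphisms of the axes, so it depends only on the ranks. Write $p_{n,d}=p_{n,d}^++p_{n,d}^-$.

\begin{thm}\label{test}
Under the null hypothesis, $P(T_n>x)\le p_{n,d}(x)$ for all $n$ and $x$, whatever the margins. If $F$ has continuous margins and its copula satisfies
\[
\inf_{C'\in\mathcal{C}}\|C-C'\|_\infty>(d+1)(x+y),
\]
then $P(T_n>x)\ge1-p_{n,d}(y)$.
\end{thm}

Thus one critical value for each $(n,d)$ and each level serves all families, including singular and infinite-dimensional ones, and it remains valid with ties. By Theorem \ref{dkw}, the test has high power against every copula whose distance from $\mathcal{C}$ is a sufficiently large multiple of $n^{-1/2}$.

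In the plane, the minimization over the margins can be avoided. Suppose that the margins are continuous. Let $\widehat C_n(k/n,l/n)$ be the fraction of observations whose two ranks are at most $k$ and $l$, and put
\[
\widehat D_n=\max_{1\le k,l\le n}\big|\widehat C_n(k/n,l/n)-C(k/n,l/n)\big|.
\]

\begin{thm}\label{rank}
For all $n$, $x$ and bivariate copulas $C$, we have $P(\widehat D_n>x)\le4p_{n,2}(x)$. The factor $4$ is optimal: as $\lambda\to\infty$,
\[
\sup_{n,C}P(\sqrt n\,\widehat D_n>\lambda)\sim32\lambda^2e^{-2\lambda^2}.
\]
\end{thm}

\begin{rem}
The usual triangle inequality gives only $\widehat D_n\le3D_n$, which divides the exponent by $9$. Theorem \ref{rank} shows that unknown margins cost nothing in the exponent. Together with Theorem \ref{formula}, it gives explicit finite-sample confidence bands for $C$ on the grid. Rejecting when no member of $\mathcal{C}$ lies in the band is again a valid GOF test.
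\end{rem}

\section{Proofs}

Let $C_n$ be the empirical df of a sample from $C$. By the quantile transformation we may take $F_n(\bx)=C_n(F_1(x_1),\ldots,F_d(x_d))$, so upper bounds need only be proved for $F=C$. By right-continuity, the suprema concerned can be restricted to countable sets. The letter $c$ denotes absolute constants that may change from line to line. We write $\pi_\nu(k)=e^{-\nu}\nu^k/k!$, with $\pi_\nu(k)=0$ for $k<0$.

\subsection*{Proof of Theorem \ref{comp}}
We may assume that $I$ is finite. Replace the observations from $P$ by observations from $P'$ one at a time, and condition on the contributions of the other $n-1$ observations to the counts. The event that no count exceeds its bound is then either impossible, or says that the remaining observation avoids the union of a certain subfamily. Its probability does not increase under the replacement. Likewise, the event that no count is below its bound is either impossible, or says that the remaining observation lies in the intersection of a subfamily. \hfill$\Box$

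\subsection*{Proof of Theorem \ref{coord}}
The function $t_j$ is nondecreasing in $u_1,\ldots,u_{j-1}$, nonincreasing in $u_j$, and free of the other coordinates. Let $\overline\bu$ and $\underline\bu$ be the coordinatewise maximum and minimum of $J$. If $\bu\in J$ has the largest $j$th coordinate, then $t_j(\overline\bu)\ge t_j(\bu)$. If it has the smallest, then $t_j(\underline\bu)\le t_j(\bu)$. The intersection contains $E(\overline\bu)$ and the union equals $E(\underline\bu)$, so both claims follow. \hfill$\Box$

\subsection*{Proof of Theorem \ref{exact}}
Let $d=2$. Under $C^\circ$, the lower quadrants correspond to the closed subintervals of $[0,1]$ with Lebesgue measure. Associate with $\{\bU\le\bu\}$ the interval $[t_1(\bu),1-t_2(\bu)]$, which has length $C(\bu)$.

By Theorem \ref{coord}, a finite intersection of quadrants has probability at least $(1-\max t_1-\max t_2)_+$. This is the length of the intersection of the associated intervals. For a finite union, group the quadrants according to the connected components of the union of their intervals. The union of one group has probability at most $1-\min t_1-\min t_2$, which is the length of its component. So the quadrants are dominated by the intervals, and Theorem \ref{comp} applies with the bounds $nb(C(\bu))$.

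Now let $d\ge3$ and $C(\bu)\ge1-1/d$. Let $E'(\bu)$ be the union of the arcs of lengths $t_j(\bu)$ centered at $j/d$. It is the complement of an orthant under $C^\circ$. All these lengths are at most $1/d$, so arcs with different centers never overlap. The family $E'(\bu)$ therefore attains both bounds in Theorem \ref{coord}, and dominates $E(\bu)$. Apply Theorem \ref{comp} to the complements. \hfill$\Box$

\subsection*{Proof of Theorem \ref{formula}}
By Theorem \ref{exact} we may take $F=C^\circ$. Consider the path on $[0,n]$ that starts at $0$, rises at unit speed, and jumps down by $1$ at $n$ independent uniform times. Then $nD_n^+$ is its largest fall and $nD_n^-$ is its largest rise.

Give a set of such paths, with prescribed initial and final levels and $k$ jumps, the weight $z^k$ times the Lebesgue measure of the ordered jump times. Equivalently, use the Lebesgue measure of the successive take-off levels. The paths from $0$ to $0$ with $n$ jumps have total weight $(nz)^n/n!$. So we must find the weights of the paths from $0$ to $0$ whose largest fall, or largest rise, is at most $x$. We use $w(0)=1$ and $w'(y)=-zw(y-1)$.

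\emph{Falls.} For $0\le y\le x$, let $f(y)$ be the weight of the paths that begin with a jump from $0$ and stay in $[-x,0)$ until they end at $-y$. The first take-off level is not integrated. Decomposing at the last jump gives
\[
f(y)=z\mathbf{1}\{y\le1\}+z\int_{\max(y,1)}^xf(s-1)\,\dd s.
\]
Hence $f$ equals a constant $f_0$ on $[0,1]$, and $f(y)=f_0-z-z\int_0^{y-1}f$ for $y>1$. It follows that $f=f_0w+w'$ except at $y=1$. Since $f(x)=0$, we get $f_0=zw(x-1)/w(x)$.

A nontrivial admissible path climbs to its maximum $y\le x$ and then descends to $0$. The climb is interrupted by complete excursions, each of weight $f_0$, at ordered levels in $[0,y]$. The total weight is therefore
\[
1+\int_0^xe^{f_0y}f(y)\,\dd y=e^{f_0x}w(x).
\]

\emph{Rises.} Let $r(y)$ be the weight of the paths from $0$ to $y$ within $[0,x]$, so that $r(y)=0$ for $y>x$. Decomposing at the last jump gives $r(y)=1+z\int_0^yr(s+1)\,\dd s$ on $[0,x]$. The unique power series solution is $r(y)=w(x-y)/w(x)$.

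Cut an admissible path at the jumps that create a new minimum. A piece that lowers the minimum by $y_i\in(0,1)$ has weight $zr(1-y_i)\,\dd y_i$. After $k$ such pieces, the final piece has weight $r(y_1+\cdots+y_k)$. Summing over $k$ gives the second formula. \hfill$\Box$

\subsection*{Proof of Theorem \ref{mean}}
Let an observation be a draw from $C$ with probability $1/d$, and otherwise a dummy point lying in no $E(\bu)$. By Theorem \ref{coord}, the events $E(\bu)$ are then dominated by the sets $\bigsqcup_j[0,t_j(\bu)]$ in $d$ disjoint unit segments with the uniform law. Take a Poisson$(nd)$ number of observations. Theorem \ref{comp} gives
\[
\EE\sup_{\bu}\pm\big(\Pi(E(\bu))-nP(E(\bu))\big)\le\EE\sup_{|\bt|\le1}\sum_{j=1}^d\pm\big(\Pi_j(t_j)-nt_j\big).
\]
Here $P$ is the law of $\bU$, $\Pi$ is a Poisson process with intensity $nP$, and the $\Pi_j$ are Poisson processes of rate $n$.

For $0<\theta<3$ put $\psi=\theta^2/(2-2\theta/3)$, so that $\psi\ge e^{\pm\theta}-1\mp\theta$. Then $\exp\{\pm\theta(\Pi_j(t)-nt)-n\psi t\}$ is a supermartingale. By the maximal inequality, the logarithm of its supremum has mean at most $1$. The right-hand side above is thus at most $\inf_\theta(d+n\psi)/\theta=\sqrt{2nd}+d/3$.

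Realize $\Pi$ as the first $M$ terms of an i.i.d.\ sequence, with $M$ Poisson$(n)$, and condition on the unordered set of the first $n$ terms. The conditional mean of $\Pi(E)-nP(E)$ is $N(E)-nP(E)$ multiplied by
\[
\EE\min(M,n)/n=1-\pi_n(n)\ge1-(2\pi n)^{-1/2}.
\]
By Jensen's inequality, $(1-(2\pi n)^{-1/2})\,n\EE D_n^\pm\le\sqrt{2nd}+d/3$. If $n>2d$, then $(\sqrt{2nd}+d)(2\pi n)^{-1/2}\le2d/3$, and the first claim follows. If $n\le2d$, it is trivial. The second claim follows from the bounded differences inequality \citep{McDiarmid}. \hfill$\Box$

\subsection*{Proof of Theorem \ref{dkw}}
We localize all coordinates $t_j$ but one. This creates room for a probability model with one long segment and $m$ short ones. The first lemma deals with the long segment. It uses the martingale of \cite{Reeve}.

\begin{lem}\label{line}
Let $N(r)$ be the number of points in $[0,r]$ among $k$ independent uniform points in $[0,1]$. For a closed interval $R\subset[0,1]$, an affine function $b$, and $\theta>0$,
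\[
P\big(N(r)>b(r)\text{ for some }r\in R\big)\le\max_{r\in R}e^{-\theta b(r)}\big(1+r(e^\theta-1)\big)^k.
\]
\end{lem}

\begin{proof}
If $b(r)\le kr$ for some $r\in R$, the right-hand side is at least $1$. Otherwise only the points with $r>0$ and $b(r)<k$ matter. By monotone approximation we may assume $0<kr<b(r)<k$ on $R$.

Let $G(r)$ be the minimum over $\theta>0$ of $k\log(1+r(e^\theta-1))-\theta b(r)$. Let $r_0$ maximize $G$ on $R$, and let $\theta_0$ be the corresponding minimizer. With $\mu=r_0(e^{\theta_0}-1)$, we have $b_0:=b(r_0)=k(r_0+\mu)/(1+\mu)$.

The function $f(r)=b_0\theta_0/\log(1+\mu/r)$ is concave, being a multiple of the logarithmic mean of $r$ and $r+\mu$. Moreover $f(r_0)=b_0$, and
\[
G'(r_0)=\frac{b_0\mu}{r_0(r_0+\mu)}-\theta_0b'=\theta_0\big(f'(r_0)-b'\big).
\]
Since $(r-r_0)G'(r_0)\le0$ on $R$, we get $f\le b$ on $R$.

The process $(1+\mu/r)^{N(r)}(1+\mu)^{-k}$ is a reverse martingale with mean $1$. If $N(r)>b(r)$ for some $r\in R$, it exceeds $e^{\theta_0b_0}(1+\mu)^{-k}=e^{-G(r_0)}$. The maximal inequality gives the bound $e^{G(r_0)}$, which implies the claim.
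\end{proof}

The second lemma deals with the short segments.

\begin{lem}\label{poisson}
Let $\theta>0$ and $\nu=n\theta/(e^\theta-1)$. Let $X(r)=\Pi(r)-nr$, where $\Pi$ is a Poisson process of rate $\nu$, and let $Y=\sup_{[0,\delta]}X$. Then $\EE e^{\theta Y}\le2+n\theta^2\delta/2$.
\end{lem}

\begin{proof}
The process $e^{\theta X}$ is a martingale, so $\theta\EE Y\le1$. Let $Q$ have density $e^{\theta X(\delta)}$; under $Q$, $\Pi$ is again a Poisson process on $[0,\delta]$. By time reversal, $Y-X(\delta)$ has the law of $Y'=-\inf_{[0,\delta]}X$ under both measures. Since $X$ has no downward jumps, optional stopping gives $Q(Y'>y)=e^{-\theta y}P(Y'>y)$. Therefore
\[
\EE e^{\theta Y}=\EE_Qe^{\theta Y'}=1+\theta\EE Y'=1+\theta\EE Y+\theta(n-\nu)\delta.
\]
Finally, $n-\nu\le n\theta/2$.
\end{proof}

Let $A\ge20$ be a large absolute constant, to be chosen below. For the rest of this proof, except its last sentence, assume that $A\sqrt d\le\lambda<\sqrt n$. Put
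\[
\varepsilon=\lambda/\sqrt n,\qquad\delta=1/(\lambda\sqrt m),\qquad L=1-m\delta,
\]
so that $m\delta=\sqrt m/\lambda\le1/A$. The \emph{local model} is Lebesgue measure on the disjoint union of $[0,L]$ and $m$ copies of $[0,\delta]$. For $j=0,\ldots,m$, let $N_j(r)$ be the number of the $n$ observations that lie in the part $[0,r]$ of the $j$th segment.

\begin{lem}\label{local}
For a closed interval $R\subset[0,L]$, let $p(R)$ be the probability that $\sum_{j=0}^m(N_j(r_j)-nr_j)>n\varepsilon$ for some $r_0\in R$ and $r_1,\ldots,r_m\in[0,\delta]$. With $\rho=(\dist(1/2,R)-m\delta)_+$,
\[
p(R)\le(1+cm\delta)(2+8\lambda^2\delta)^me^{-2\lambda^2}\min\{1,2e^{-\lambda^2\rho^2/8}\}.
\]
\end{lem}

\begin{proof}
Let $\theta=4\varepsilon$, $\beta=e^\theta-1$ and $\nu=n\theta/\beta$. Then $\nu<n<\nu e^\theta=\nu+n\theta\le5n$. Define $r_*\in(0,1)$ by $\nu(1+\beta r_*)=n$. Let $K$ be the total count in the short segments, and let
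\[
Y=\sum_{j=1}^m\sup_{r\le\delta}(N_j(r)-nr).
\]
Conditioning on the short segments and using Lemma \ref{line}, we get
\[
p(R)\le e^{-\theta n\varepsilon}\,\EE\Big[e^{\theta Y}\max_{r\in R}e^{-\theta nr}(1+\beta r/L)^{n-K}\Big].
\]
The configuration in the short segments has density $\pi_{\nu L}(n-K)/\pi_\nu(n)$ with respect to the law $P_\nu$ of a Poisson process of rate $\nu$. Let $\widetilde P$ be the probability measure proportional to $e^{\theta Y}P_\nu$, and put $z_r=\nu(L+\beta r)$. By Lemma \ref{poisson},
\begin{equation}\label{three}
p(R)\le(2+8\lambda^2\delta)^m\cdot e^{-\theta n\varepsilon}\frac{\pi_n(n)}{\pi_\nu(n)}\cdot\widetilde\EE\max_{r\in R}\frac{\pi_{z_r}(n-K)}{\pi_n(n)}.
\end{equation}

We bound the middle factor by the inequality of \cite{KS}, proved in \cite{BeKo}. It states that, with $y=1-2r$,
\[
\log(1+r(e^\theta-1))-\theta r\le\frac{\theta^2y}{8\operatorname{artanh}y}.
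\]
Also $y/\operatorname{artanh}y\le1-y^2/3$. Since $\pi_n(n)/\pi_\nu(n)=(1+\beta r_*)^ne^{-n\theta r_*}$, the middle factor is at most
\begin{equation}\label{middle}
\exp\{-2\lambda^2-\tfrac83\lambda^2(r_*-1/2)^2\}.
\end{equation}

Now consider the last factor. Adding a point increases $Y$ by an amount in $[0,1]$. So the ratio of $\EE_\nu[e^{\theta Y}\mid K=k+1]$ to $\EE_\nu[e^{\theta Y}\mid K=k]$ lies in $[1,e^\theta]$. Under $\widetilde P$, the variable $K$ thus lies between the Poisson laws with means $\nu m\delta$ and $(\nu+n\theta)m\delta$ in the likelihood ratio order, and hence stochastically. Both means are at most $5nm\delta\le n/4$.

We have $\pi_z(k)\le\pi_k(k)\exp\{-(\sqrt z-\sqrt k)^2\}$ and $z_r\le5n$. The maximum in \eqref{three} is therefore at most $\Xi_1\Xi_2$, where
\[
\Xi_1=\frac{\pi_{n-K}(n-K)}{\pi_n(n)}\mathbf{1}\{K\le n\},\qquad
\Xi_2=\max_{r\in R}\exp\Big\{-\frac{(n\theta(r-r_*)+K-\nu m\delta)^2}{11n}\Big\}.
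\]
By Stirling's formula, $\Xi_1^2\le n/(n-K)\le1+2K/n$ if $K\le n/2$, and $\Xi_1^2\le8n$ always. Chebyshev's inequality for the larger Poisson law gives $\widetilde P(K>n/2)\le80m\delta/n$. Hence $\widetilde\EE\Xi_1^2\le1+cm\delta$.

Put $x=(\dist(r_*,R)-m\delta)_+$. By Bernstein's inequality, outside an event of probability at most $2e^{-2\lambda^2x^2}$,
\[
-n\theta x/2\le K-\nu m\delta\le n\theta(m\delta+x/2).
\]
In that case $\Xi_2^2\le e^{-8\lambda^2x^2/11}$. Since $\Xi_2\le1$, the Cauchy--Schwarz inequality bounds the last factor of \eqref{three} by $(1+cm\delta)\min\{1,2e^{-\lambda^2x^2/4}\}$. Combine this with \eqref{middle} and $\rho^2\le2x^2+2(r_*-1/2)^2$.
\end{proof}

We now add up the local bounds. For later use, we do so on an arbitrary hyperrectangle $H=[\ba,\bb]\subset[0,1]^d$. Put
\[
h=C(\bb)-1/2,\qquad\ell_j=P(\bU\le\bb,\ U_j>a_j),
\]
\[
V_H(\eta)=\vol\Big\{\bs\in\prod_{j=1}^m[0,\ell_j+\eta]:\ h-\ell_d-\eta\le|\bs|\le h+\eta\Big\}.
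\]
Let $\zeta\ge0$ be a random variable with $P(\zeta\ge y)=\min\{1,2e^{-y^2/8}\}$ for $y\ge0$.

\begin{lem}\label{box}
The probability that $\sup_H\pm(C_n-C)>\varepsilon$ is at most
\[
e^{-2\lambda^2}\Big[1+\Big(1+\frac{c\sqrt m}\lambda\Big)(8\lambda^2+2\lambda\sqrt m)^m\,\EE V_H\Big(\frac{\zeta+3\sqrt m}\lambda\Big)\Big].
\]
\end{lem}

\begin{proof}
We treat small orthants first. Let $Z$ be the supremum of $\pm n(C_n-C)$ over $\{C\le m\delta\}$. By Theorem \ref{mean}, $\EE Z\le3n\varepsilon/A$. The inequality of \cite{Bousquet}, for centered functions bounded by $1$ with variances at most $m\delta$, gives
\[
P(Z\ge\EE Z+y)\le e^{-v\psi(y/v)},\qquad\psi(s)=(1+s)\log(1+s)-s,
\]
for any $v\ge nm\delta+2\EE Z$. Take $v=7n/A$ and $y=n\varepsilon/2$. Since $\psi(s)/s^2$ is decreasing and $\varepsilon<1$, we have $v\psi(y/v)\ge\lambda^2(7/A)\psi(A/14)$. Fix $A$ so large that this is at least $2\lambda^2$. Then $P(Z>n\varepsilon)\le e^{-2\lambda^2}$.

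For the remaining $\bu\in H$, use the coordinates of Theorem \ref{coord} with upper corner $\bb$. They satisfy $0\le t_j(\bu)\le\ell_j$. For $\bs\in\delta\mathbb{Z}^m$ with $0\le s_j\le\ell_j$, consider the points with $C(\bu)>m\delta$ and $s_j\le t_j(\bu)<s_j+\delta$ for all $j\le m$. Put $r_j=t_j(\bu)-s_j$ for $1\le j\le m$, and
\[
r_0=g+|\bs|+t_d(\bu)\in R_{\bs}:=[g+|\bs|,\,g+|\bs|+\ell_d]\cap[0,L].
\]
Here $r_0\le L$ because $r_0\le1-C(\bu)$. By Theorem \ref{coord}, these events $E(\bu)$ are dominated by the sets $\bigsqcup_{j=0}^m[0,r_j]$ of the local model.

By Theorem \ref{comp}, the probability that $C-C_n>\varepsilon$ at one of these points is at most $p(R_{\bs})$. For $C_n-C$, take complements and reflect each segment, which gives the bound $p(L-R_{\bs})$. In both cases, the minimum in Lemma \ref{local} is at most
\[
P\big(\dist(1/2,R_{\bs})\le2m\delta+\zeta/\lambda\big).
\]
For fixed $\zeta$, the cubes $\bs+[0,\delta)^m$ for which this inequality holds are disjoint. They lie in the set defining $V_H(3m\delta+\zeta/\lambda)$. Summing over $\bs$ proves the lemma.
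\end{proof}

For $H=[0,1]^d$ we have $V_H(\eta)\le(1/2+\eta)^m/m!$. Also $(\EE\zeta^m)^{1/m}\le c\sqrt m$. By Minkowski's inequality, the expectation in Lemma \ref{box} is at most $(1/2+c\sqrt m/\lambda)^m/m!$. This proves the theorem for $A\sqrt d\le\lambda<\sqrt n$. For $\lambda\ge\sqrt n$ the probability is zero, and for $\lambda<A\sqrt d$ the asserted bound is at least $1$ once $c\ge e^{2A^2}$. \hfill$\Box$

\subsection*{Proof of Theorem \ref{sharp}}
Fix $d$, and write $\Lambda(\lambda)=(8\lambda^2)^me^{-2\lambda^2}$. Let $v(\cdot,\bl)$ be the density of the image of Lebesgue measure on $\prod_{j\le d}[0,\ell_j]$ under $\bt\mapsto|\bt|$. Thus
\begin{equation}\label{spline}
v(h,\bl)=\frac1{m!}\sum_{S\subset\{1,\ldots,d\}}(-1)^{\#S}\Big(h-\sum_{j\in S}\ell_j\Big)_+^m.
\end{equation}
This function is nondecreasing in $\bl$, vanishes unless $0<h<|\bl|$, and satisfies $v(h,\bl)=v(|\bl|-h,\bl)$.

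Put $v_H=v(h,\bl)=V_H(0)$. Since $V_H(\eta)\le v_H+O(\eta+\eta^m)$, Lemma \ref{box} gives
\begin{equation}\label{upper}
P\Big(\sqrt n\sup_H\pm(C_n-C)>\lambda\Big)\le(v_H+o(1))\Lambda(\lambda),\qquad\lambda\to\infty,
\end{equation}
uniformly in $n$, $C$ and $H$.

For the lower bound, let $\BB$ denote the centered Gaussian process with covariance $P(E\cap E')-P(E)P(E')$. An \emph{additive family} is a family of events
\[
G\cup G_1(t_1)\cup\cdots\cup G_d(t_d),\qquad0<t_j<\ell_j,
\]
where $G_j(t)$ increases with $t$ and has probability $t$, and $G,G_1(\ell_1),\ldots,G_d(\ell_d)$ are disjoint. Its \emph{content at level $p$} is $v(p-P(G),\bl)$.

\begin{lem}\label{gauss}
Take finitely many additive families with total content $v$ at level $1/2$. Suppose that no two of their events are a.s.\ complementary, and that no two events from different families are a.s.\ equal. Then, with suprema over all these events,
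\[
P(\sup\BB>\lambda)\ge(v-o(1))\Lambda(\lambda),\qquad P(\sup|\BB|>\lambda)\ge(2v-o(1))\Lambda(\lambda).
\]
\end{lem}

\begin{proof}
Consider the local model, now with a fixed small $\delta$, and the sets $\bigsqcup_j[0,r_j]$. Let $Y_j$ and $Z_j$ be the maximum and the final value of $\BB$ on the $j$th short segment. Let $Y$ and $Z$ be their sums over $j$.

The short paths have density $L^{-1/2}e^{-Z^2/(2L)}$ with respect to independent Brownian motions. Given these paths, the long path is a Brownian bridge from $0$ to $-Z$. If $\lambda-Y\ge\max(0,-Z)$, it exceeds $\lambda-Y$ with probability $e^{-2(\lambda-Y)(\lambda-Y+Z)/L}$.

Let $\phi_s$ be the $N(0,s)$ density. For Brownian motion, the reflection principle shows that $\rho_j=2Y_j-Z_j$ has density $2\rho^2\phi_\delta(\rho)/\delta$ on $(0,\infty)$. Hence the supremum exceeds $\lambda$ with probability at least
\[
\sqrt{2\pi}\int_{\boldsymbol\rho>0,\ |\boldsymbol\rho|<\lambda}\phi_L(2\lambda-|\boldsymbol\rho|)\prod_{j=1}^m\frac{2\rho_j^2}\delta\phi_\delta(\rho_j)\,\dd\boldsymbol\rho\ \sim\ \delta^m\Lambda(\lambda).
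\]
Indeed, the product of the normal densities equals $\phi_1(2\lambda)$ times a normal density with means $2\lambda\delta$ and a fixed covariance matrix.

The same lower bound holds when $r_0$ is restricted to $[1/2-d\delta,1/2+\delta]$. The other sets have variance bounded away from $1/4$, so they contribute $o(e^{-2\lambda^2})$ by Borell's inequality. Call the restricted family a \emph{block}.

In an additive family, the parameters with $P(G)+|\bt|=1/2$ project onto an open convex subset of $\mathbb{R}^m$ whose volume is the content. For small $\delta$, nearly all of this volume can be filled by disjoint closed cubes $\bs+[0,\delta]^m$ that stay away from the boundary. Each cube gives a block, with $r_j=t_j-s_j$ and $r_0=P(G)+|\bs|+t_d$.

Attach a sign to each block. For events $E$ and $E'$ from two different signed blocks, the variance of $\pm\BB(E)\pm\BB(E')$ is less than $1$ by the hypotheses. By compactness it is bounded away from $1$. Borell's inequality shows that both suprema exceed $\lambda$ with probability $o(e^{-2\lambda^2})$. Bonferroni's inequality completes the proof.
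\end{proof}

\emph{Step 1: the lower bound.} Fix a copula $C$ and a small $\eta$, and let $I$ be the integral in the definition of $\gamma_d(\eta)$. Call an ordered $d$-tuple of distinct points a \emph{corner} if, for each $j$, its $j$th point has the largest $j$th coordinate. The coordinatewise maximum is its \emph{apex}. For $d$ independent draws from $C$, the apex has density $\prod_jC^{(j)}$ on the event that they form a corner.

By the law of large numbers for $U$-statistics and the Glivenko--Cantelli theorem, there are configurations of $M\to\infty$ points without ties that have the following property. At least $(I-o(1))M^d$ of their corners have a fraction of the points below the apex that is within $\eta+o(1)$ of $1/2$.

Spread mass $1/M$ uniformly on a small cube around each point, so that the cubes have disjoint projections on every axis. Given a corner, let $x_j$ range over the interior of the $j$th projection of its $j$th cube. The resulting orthants form an additive family with $\ell_j=1/M$. Each of its events splits exactly the $d$ cubes of that corner, and any two of its events overlap. So these families satisfy the hypotheses of Lemma \ref{gauss}.

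The content of each family integrates over $p$ to $M^{-d}$. Hence, at some level $p$ with $|p-1/2|\le2\eta$, the total content is at least $I/(2\eta)-o(1)$. We move this level to $1/2$ by mixing with an atom of weight at most $4\eta$. The atom is placed above all cubes if $p>1/2$, and below all cubes otherwise. This multiplies the content by at least $(1-4\eta)^m$.

For this fixed distribution, the multivariate central limit theorem gives
\[
\liminf_{n\to\infty}P(\sqrt nD_n^\pm>\lambda)\ge P(\sup\BB>\lambda).
\]
Apply Lemma \ref{gauss}, let $M\to\infty$, and take the supremum over $C$. We obtain
\begin{equation}\label{lower}
\liminf_{\lambda\to\infty}\ \sup_n\frac{p_{n,d}^\pm(\lambda/\sqrt n)}{\Lambda(\lambda)}\ge\limsup_{\eta\downarrow0}\gamma_d(\eta).
\end{equation}
The same argument gives twice this bound for $D_n$.

\emph{Step 2: the upper bound for $d\ge3$.} Let $k=\lfloor\eta^{-2/3}\rfloor$, and divide $[0,1]^d$ into cubes $H=[\ba,\bb]$ of side $1/k$. We claim that
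\begin{equation}\label{grid}
\sum_Hv_H\le(1+o(1))\gamma_d(\eta)+o(1),\qquad\eta\downarrow0,
\end{equation}
uniformly in $C$. Note that $\ell_j\le1/k$. Call $H$ \emph{bad} if one of its bivariate projections has probability greater than $k^{-7/4}$, and \emph{good} otherwise.

Consider the cubes that are bad because of a pair $(i,j)$, and choose a third coordinate $l$. They form at most $k^{7/4}k^{d-3}$ columns in direction $l$. We have $v_H\le\ell_lk^{1-m}$, and $v_H>0$ implies $1/2<C(\bb)<1/2+d/k$. Along a column, the numbers $\ell_l$ are the successive increments of $C(\bb)$. Their sum over the cubes with $v_H>0$ is therefore at most $(d+1)/k$. So the bad cubes contribute $O(k^{-1/4})$.

Let $H$ be good, and put $\omega=d^2k^{-7/4}=o(\eta)$. Define
\[
\tau_j(u_j)=P(a_j<U_j\le u_j,\ U_i\le a_i\text{ for }i\ne j),\qquad\ell_j'=\tau_j(b_j).
\]
For $\bu\in H$ we have
\[
0\le C(\bu)-C(\ba)-\sum_j\tau_j(u_j)\le\omega,\qquad0\le\ell_j-\ell_j'\le\omega,
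\]
and $C^{(j)}(\bu)\ge\tau_j'(u_j)$ almost everywhere. In particular, $|\bl|-h$ differs from $1/2-C(\ba)$ by at most $d\omega$.

If $C(\ba)>1/2$, then $v_H=v(|\bl|-h,\bl)\le(d\omega)^m$. Such cubes contribute $O(k^{d-7m/4})=o(1)$, because $m\ge2$.

The other good cubes with $v_H>0$ satisfy $C(\ba)\le1/2<C(\bb)$. There is at most one such cube on each diagonal in direction $(1,\ldots,1)$, so there are at most $dk^m$ of them. For each of them, the substitution $y_j=\tau_j(u_j)$ gives
\begin{align*}
\int_{H\cap\{|C-1/2|\le\eta\}}\prod_jC^{(j)}(\bu)\,\dd\bu
&\ge\int_{|y|\le\eta-\omega}v(1/2-C(\ba)+y,\bl')\,\dd y\\
&\ge2(\eta-\omega)\big(v_H-O(\eta k^{1-m})\big).
\end{align*}
Here we used that $v$ is Lipschitz in $(h,\bl)$, with constant $O(k^{1-m})$, when all $\ell_j\le1/k$. Summing over these cubes, and noting that $k\eta\to0$, proves \eqref{grid}.

Apply \eqref{upper} to each cube with $\eta$ fixed, and then use \eqref{grid}. This gives
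\[
\limsup_{\lambda\to\infty}\ \sup_n\frac{p_{n,d}^\pm(\lambda/\sqrt n)}{\Lambda(\lambda)}\le\liminf_{\eta\downarrow0}\gamma_d(\eta).
\]
With Step 1 and a union bound over the two signs, this proves the existence of $\kappa_d$ and both asymptotic relations for $d\ge3$.

\emph{Step 3: the values of $\kappa_d$.} By Theorem \ref{dkw}, the last limsup is at most $2^{-m}/m!$ for every $d\ge2$. The circular copula satisfies $C^\circ(\mathbf{1}-\bt)=1-|\bt|$ whenever $t_i+t_j\le2/d$ for all $i\ne j$. For $d\le4$, this covers the slab $\{\bt\ge0:\,\bigl||\bt|-1/2\bigr|\le\eta\}$ up to a set of volume $o(\eta)$. Hence $\liminf_{\eta\downarrow0}\gamma_d(\eta)\ge2^{-m}/m!$. In view of Step 1, this proves all claims for $d\le4$, including $d=2$.

For $d\ge5$, the independence copula gives $\kappa_d\ge(4\log2)^m/m!$. Indeed, for this copula $\prod_jC^{(j)}=C^m$, and a product of $d$ independent uniform variables has density $(\log2)^m/m!$ at $1/2$.

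For the strict upper bound, note that among five of the events $\{U_j>0.78\}$, some two have an intersection of probability $\sigma\ge0.01$, by Bonferroni's inequality. Split the two corresponding axes at $0.78$, which gives four hyperrectangles. The values of $h$ and of the two corresponding $\ell_j$ are at most, respectively,
\[
(0.5;\,0.22,\,0.22),\quad(0.28;\,0.22-\sigma,\,1),\quad(0.28;\,1,\,0.22-\sigma),\quad(0.06+\sigma;\,1,\,1),
\]
with equality for $h$. Bound all other $\ell_j$ by $1$. Formula \eqref{spline} then gives
\[
m!\sum_Hv_H\le2^{-m}+0.06^m-(0.06+\sigma)^m\le2^{-m}+0.06^m-0.07^m.
\]
This holds for every copula, so \eqref{upper} yields $\kappa_d<4^m/m!$. \hfill$\Box$

\subsection*{Proof of Theorem \ref{test}}
Under the null hypothesis, $T_n\le D_n$. Next, suppose that $F$ is within $r$ of $C'(G_1,\ldots,G_d)$ in the supremum norm. Then $\|F_j-G_j\|_\infty\le r$ for all $j$. Copulas are $1$-Lipschitz in each coordinate and the $F_j$ are continuous, so $\|C-C'\|_\infty\le(d+1)r$. Under the separation assumption we thus have $T_n>x+y-D_n$. \hfill$\Box$

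\subsection*{Proof of Theorem \ref{rank}}
Let $u$ and $v$ be the $k$th and $l$th order statistics of the two uniform margins. Put $\Delta=(C_n-C)(u,v)$, $\Delta_1=k/n-u$ and $\Delta_2=l/n-v$. Since $C$ is nondecreasing and $1$-Lipschitz in each coordinate,
\[
\Delta-(\Delta_1)_+-(\Delta_2)_+\le(\widehat C_n-C)(k/n,l/n)\le\Delta+(-\Delta_1)_++(-\Delta_2)_+.
\]
Both bounds belong to $\{\Delta,\,\Delta-\Delta_1,\,\Delta-\Delta_2,\,\Delta-\Delta_1-\Delta_2\}$. Up to sign, these four numbers are the discrepancies of the four quadrants with corner $(u,v)$. So $\widehat D_n$ is at most the largest of the statistics $D_n$ for the four reflections of the sample. This proves the inequality, and Theorem \ref{sharp} gives the asymptotic upper bound.

For the lower bound, fix a small $\eta>0$. Let $P$ put mass $1-\eta$ uniformly on the unit circle, and mass $\eta/4$ at each of the points $(\pm2,\pm2)$. Let $\mathcal{Q}$ be the class of quadrants, in all four orientations, with corner in $(-1,1)^2$.

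Take a lower left quadrant whose corner lies in $(0,1)^2$ and outside the circle. Its complement carries three atoms and two disjoint arcs. The masses of the arcs range over $t_1,t_2>0$ with $t_1+t_2<(1-\eta)/2$. This region contains the open segment $t_1+t_2=1/2-3\eta/4$, on which the complement has probability $1/2$. Small disjoint squares along this segment give additive families of total content $1/2-3\eta/4$.

The other three orientations are obtained by rotation. The atoms show that events from different orientations are different, and that no two events are complementary. By Lemma \ref{gauss},
\begin{equation}\label{four}
P\Big(\sup_{\mathcal{Q}}|\BB|>\lambda\Big)\ge(32-48\eta-o(1))\lambda^2e^{-2\lambda^2}.
\end{equation}

It remains to show that $\sup_{n,C}P(\sqrt n\,\widehat D_n>\lambda)$ is at least the left-hand side of \eqref{four}. Take finitely many $Q_i\in\mathcal{Q}$ whose corners $(x_i,y_i)$ have distinct first and distinct second coordinates. Mix $P$ with small atoms at $(x_i,\pm3)$ and $(\pm3,y_i)$, choosing the two signs so that these two atoms lie outside the closure of $Q_i$. Call the mixture $P'$, and realize $\mathbf{X}\sim P'$ as the quantile transform of a vector $\bU$ whose df is a copula $C$ of $P'$.

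Let $J_i$ be the product of the open jump intervals of the two marginal dfs at $x_i$ and $y_i$. Consider a quadrant with the orientation of $Q_i$ and with corner anywhere in $J_i$. By the choice of signs, the event that $\bU$ lies in it equals $\{\mathbf{X}\in Q_i\}$ almost surely.

Take grid points $(k/n,l/n)$ converging to the center of $J_i$. With probability tending to one, the corresponding pair of order statistics also lies in $J_i$. Since $\widehat C_n$ and $C$ have the same margins on the grid, we then have
\[
|(\widehat C_n-C)(k/n,l/n)|=|N(Q_i)/n-P'(Q_i)|.
\]
Let $n\to\infty$, then let the weights of the added atoms tend to zero, and finally let the $Q_i$ become dense in $\mathcal{Q}$. This gives the required comparison with \eqref{four}. Since $\eta$ is arbitrary, the proof is complete. \hfill$\Box$

\end{document}
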